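# Exclusion of a relic neutralino as the origin of the annual-modulation effect for arbitrary mass, couplings and velocity distribution

Claude

*Autonomous unpublished manuscript*

**Abstract.** We bound the annual modulation that elastically scattering neutralinos can produce in NaI. The bound holds simultaneously for every mass, all scalar and axial couplings to protons and neutrons, every stationary velocity distribution and a broad class of energy-dependent quenching factors. It follows from one analytic inequality between the rates in NaI, fluorine and xenon. With standard nuclear form factors and 90% C.L. limits on the counts in PICO-60, PandaX-4T and LZ, the amplitude at 4–6 keV is at most $1.3\times10^{-3}$ cpd/kg/keV. DAMA measures $(7\pm1)\times10^{-3}$ cpd/kg/keV.

## I. Introduction

The annual modulation measured by the DAMA Collaboration was interpreted in terms of relic neutralinos by Bottino, Donato, Fornengo and Scopel [1]. They found the interpretation compatible with the data of the time, and stressed its dependence on hadronic matrix elements and on the WIMP population at low velocities. The effect has persisted [2], but for a Maxwellian halo their cross sections are now excluded by many orders of magnitude [3].

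Later work has asked whether other couplings or another halo could restore the agreement. For prescribed families of velocity distributions, DAMA conflicts with xenon and fluorine data for general effective interactions [4,5]. The latest such study is a Markov-chain analysis that also varies the quenching factors, a mass splitting and the velocity dispersion [6]. Halo-independent methods [7,8] leave the distribution free, but their applications to DAMA treat one type of interaction at a time, at chosen or scanned masses [9]. Both freedoms were combined numerically in Ref. [10], for the unmodulated CDMS-II silicon events.

Experiments with the same target see no significant modulation [11]. At 2–6 keV, ANAIS-112 finds $0.0011\pm0.0025$ cpd/kg/keV, which at 90% C.L. allows about 40% of the DAMA amplitude. For nuclear recoils this comparison depends on the relative quenching factors of the crystals [12].

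The present paper gives a limit of 19% of the DAMA amplitude at 4–6 keV, with the mass, the four neutralino couplings, the halo and the quenching functions all varied at once. To our knowledge no such uniform limit has been derived before.

Several ingredients are borrowed:

- the comparison of targets at equal minimal speed [7];
- the shift of that speed by the Earth's orbital velocity [8];
- the use of momentum transfer to remove the WIMP mass [13];
- the role of the xenon isotopes in preventing cancellations [14];
- the bound on a modulation by a total rate [15].

Our framework consists of four assumptions.

**a) Interaction.** At leading non-relativistic order, a neutralino of speed $v$ scatters elastically off a nucleus $T$ with

$$\frac{d\sigma_T}{dq^2}=\frac1{v^2}\sum_{c=s,a}C_T^c\,h_T^c(q)\,g^c(q),\tag{1}$$

$$C_T^s=|Zf_p+Nf_n|^2,\qquad C_T^a=\frac{J+1}{J}\,|a_pS_p+a_nS_n|^2 .$$

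Here $q$ is the momentum transfer and $h_T^c$ is the squared form factor. The couplings $f_{p,n}$ and $a_{p,n}$ are arbitrary, so they absorb all supersymmetric parameters and hadronic matrix elements. A contact interaction has $g^c=1$. We allow any non-negative, non-increasing $g^c$, which includes a mediator of any mass.

**b) Nuclei.** We take $m_T=0.9315\,A$ GeV and the spin expectation values of Ref. [16]:

| | $^{19}$F | $^{23}$Na | $^{127}$I | $^{129}$Xe | $^{131}$Xe |
|---|---|---|---|---|---|
| $J$ | 1/2 | 3/2 | 5/2 | 1/2 | 3/2 |
| $S_p$ | 0.478 | 0.224 | 0.342 | 0.010 | −0.009 |
| $S_n$ | −0.002 | 0.024 | 0.031 | 0.329 | −0.272 |

Momenta are in MeV throughout. The form factors enter only through these inequalities:

- $h_{\rm Na}\le1$.
- $h_{\rm F}\ge0.85$ for $q^2\le1300$.
- $h_{\rm Xe}\ge0.8$ for $q^2\le600$, and $h_{\rm Xe}\ge0.4$ for $q^2\le3600$.
- $h_{\rm I}^c\le\Lambda_c/q^2$ for $q\ge72.5$, with $\Lambda_s=1800$ and $\Lambda_a=2500$.

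The standard Helm and thin-shell forms [17] satisfy all of them. The thin-shell form needs only $\Lambda_a=1600$, and the larger value leaves room for shell-model corrections.

**c) Halo.** The number distribution $n(\mathbf u)\ge0$ of velocities in the Sun's frame is constant in time and along the Earth's orbit. The orbit is taken as circular, with $v_e=29.8$ km s$^{-1}$. We impose no normalization, isotropy or escape speed.

With $v(t)=|\mathbf u-\mathbf v_e(t)|$ and $\mu_T$ the reduced mass, the rate per nucleus in each channel is

$$\frac{d\Gamma_T}{dq^2}=C_T\,h_T\,g\;\eta_t\!\left(\frac q{2\mu_T}\right),\qquad \eta_t(w)=\int_{v(t)>w}\frac{n(\mathbf u)}{v(t)}\,d^3u .\tag{2}$$

**d) Quenching.** A recoil of energy $E$ gives an electron-equivalent energy $x=Q_T(E)E$, expressed in keV. Each $Q_T$ is any continuous non-decreasing function not exceeding the DAMA values $Q_{\rm Na}=0.3$ and $Q_{\rm I}=0.09$. For sodium we also require $Q_{\rm Na}\ge0.1$ where $x\ge2$. This class includes the decrease towards low energy favoured by recent calibrations [12].

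Section II extracts what is needed from the DAMA data. Sections III and IV derive the constraints from fluorine and xenon, and Sect. V combines them. No scan or simulation is used.

## II. Rate required by the annual-modulation data

Let $R(t)$ be the neutralino rate per kg of NaI at detected energies of 4–6 keV. DAMA describes its signal by

$$R(t)=2\ {\rm keV}\times[S_0+S_m\cos\omega(t-t_0)],$$

with a period of one year and $t_0=152.5$ d. Averaging the binned amplitudes [2,18] over this window and rounding gives

$$S_m=(7\pm1)\times10^{-3}\ \text{cpd/kg/keV}.\tag{3}$$

The PICO-60 run used below collected 29.95 live days between April and June 2017 [20], while DAMA/LIBRA was running. Let $\overline R$ be the average of $R$ over that live time. The mean of the cosine is smallest if the live time fills the month of April, where it is 0.676. Since $R\ge0$ implies $S_0\ge S_m$,

$$\overline R\ \ge\ 3.34\ {\rm keV}\times S_m .\tag{4}$$

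The resolution is Gaussian, with $\sigma=0.448\sqrt x+0.0091x$ [5]. Let $P(x)$ and $P_0(x)$ be the probabilities of detection at 4–6 keV and at 2–3 keV.

An arbitrary halo could produce very many soft recoils, so their leakage into the window must be bounded. Let $\Phi$ be the upper tail of the standard normal distribution. For $x\le2$, put $z=(2-x)/\sigma\ge0$ and $d=1/\sigma\ge1.534$. Log-concavity of $\Phi$ gives $\Phi(z+a)\le2\Phi(a)\Phi(z)$ for $a\ge0$. Hence

$$\frac P{P_0}\le\frac{\Phi(z+2d)}{\Phi(z)-\Phi(z+d)}\le\frac{2\Phi(2d)}{1-2\Phi(d)}\le2.5\times10^{-3}.$$

At 2–3 keV, DAMA limits the unmodulated signal to 0.24 cpd/kg [19], and the modulation adds 0.02 cpd/kg. Recoils with $x<2$ therefore contribute

$$R_{\rm soft}\le6.5\times10^{-4}\ \text{cpd/kg}.\tag{5}$$

For the remaining recoils, define $L(x)=\int_2^xP(x')\,dx'/x'$. Simpson's rule with step 0.5 gives $\int_2^\infty P\,dx=2.00$ and:

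| $x$ | 2 | 3 | 4 | 5 | 6 | 7 | 8 | $\infty$ |
|---|---|---|---|---|---|---|---|---|
| $P$ | 0.001 | 0.106 | 0.484 | 0.660 | 0.459 | 0.204 | 0.066 | 0 |
| $L$ | 0 | 0.011 | 0.091 | 0.226 | 0.332 | 0.383 | 0.400 | 0.405 |

The slope $P/x$ is below 0.09 outside $[3,6]$, below 0.141 on $[3,5]$ and below 0.133 on $[5,6]$. Together with the table, this gives

$$L(x)\le\min\{0.09\,(x-2),\ 0.41\}.\tag{6}$$

We now introduce the cumulative response

$$G_T(q)=\int_{q'\le q,\ x(q')\ge2}P(x(q'))\,h_T(q')\,dq'^2 .$$

Assumption d) gives $x\le q^2/\kappa_T$, with $\kappa_{\rm Na}=142.8$ and $\kappa_{\rm I}=2629$. Thus $G_T$ vanishes below $q_0=\sqrt{2\kappa_T}$, which is 16.9 for sodium and 72.5 for iodine.

Because $Q_T$ is non-decreasing, $dq^2\le q^2\,dx/x$. For sodium, $Q_{\rm Na}\ge0.1$ also gives $q^2\le429\,x$. It follows that

$$G_{\rm Na}(q)\le\min\{q^2L(q^2/\kappa_{\rm Na}),\ 870\},\qquad G_{\rm I}(q)\le\Lambda_c\,L(q^2/\kappa_{\rm I}).\tag{7}$$

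The quenching functions do not appear again.

## III. Constraints from fluorine recoils

We first derive a comparison rule, which will also serve for xenon. Fix one channel, scalar or axial, and let $R_T(t)$ be its contribution to $R$ from recoils of $T$ with $x\ge2$.

Consider a second experiment $X$ with halo function $\eta_X$ and detected rate $r_X$ per kg in that channel. Let $m_X$ be the mass of the lightest isotope used, and $C_X$ the abundance-weighted coupling factor. Suppose that efficiency times form factor is at least $e$ for squared momenta in $[\alpha,\beta]$.

Suppose also that there are constants $b,\Delta,\gamma$ and a continuous increasing map $k(q)$ such that:

1. $\eta_t(w)\le b\,\eta_X(w-\Delta)$ for $w\ge q_0/2m_T$;
2. $k\le q$ and $k/2m_X\le q/2m_T-\Delta$ for $q\ge q_0$;
3. $G_T(q)\le\gamma\,[\min(k^2,\beta)-\alpha]$ for $q\ge q_0$.

Then, for every neutralino mass,

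$$R_T(t)\le K\,\frac{C_T}{C_X}\,r_X,\qquad K=\frac{\nu\,b\,\gamma}{e},\tag{8}$$

where $\nu$ is the number of nuclei $T$ per kg of NaI divided by the number of target nuclei per kg of $X$.

To prove this, use $1/\mu=1/m_\chi+1/m$ to write

$$\frac q{2\mu_T}-\Delta-\frac k{2\mu_X}=\frac{q-k}{2m_\chi}+\left(\frac q{2m_T}-\Delta-\frac k{2m_X}\right).$$

Both terms are non-negative by condition 2, whatever $m_\chi$ is. The function $\psi(k)=g(k)\,\eta_X(k/2\mu_X)$ is non-increasing, and condition 1 gives

$$g(q)\,\eta_t(q/2\mu_T)\le b\,\psi(k(q)).$$

Now $\psi$ is a superposition, with non-negative weights, of steps $\theta(k_1-k)$, with $k_1=\infty$ allowed. For a single step the inequality

$$\int\psi(k(q))\,dG_T(q)\le\gamma\int_\alpha^\beta\psi\,dk^2$$

follows directly from condition 3, so it holds for $\psi$. The rate per nucleus $T$ is therefore at most $b\gamma C_T\int_\alpha^\beta\psi\,dk^2$. The detected rate per nucleus of $X$ is at least $eC_X\int_\alpha^\beta\psi\,dk^2$, since heavier isotopes need lower speeds at equal momentum. This proves Eq. (8).

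PICO-60 observed 3 events in 1404 kg·day of C$_3$F$_8$ [20]. Its fluorine nucleation efficiency is at least 50% above 3.3 keV [21]. Hence

$$[\alpha,\beta]=[117,1300],\qquad e=0.5\times0.85,\qquad \nu=\frac{188.0}{8\times149.9}\le0.157 .$$

We compare the two experiments at the same instant, so $b=1$ and $\Delta=0$. The choice $k=(m_{\rm F}/m_T)\,q$ satisfies condition 2. Write $\hat x=q^2/\kappa_T$.

For sodium, $k^2-\alpha=97.5\,(\hat x-1.2)$. While $k^2\le\beta$, Eqs. (6) and (7) give

$$\frac{G_{\rm Na}}{k^2-\alpha}\le\frac{142.8\,\hat x\,\min\{0.09(\hat x-2),\,0.41\}}{97.5\,(\hat x-1.2)}\le0.74 .$$

The maximum occurs at $\hat x=6.56$, where the two branches meet. For $k^2>\beta$ we have $870/(\beta-\alpha)\le0.74$. Thus $\gamma=0.74$.

For iodine, $k^2-\alpha\ge58.8\,(\hat x-2)$, and the bound on $G_{\rm I}$ saturates before $k^2$ reaches $\beta$. In the axial channel, $\gamma=2500\times0.09/58.8\le3.83$.

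The resulting constants are

$$K_{\rm Na,F}=0.274,\qquad K^a_{\rm I,F}=1.42 .\tag{9}$$

## IV. Constraints from xenon recoils

Fluorine alone is insufficient, because its coupling can be tuned to zero. Xenon covers those cases. However, the xenon data were taken on other dates, and a stream can lie above threshold for only part of the year. We therefore need bounds that connect different dates.

We keep the isotopes $A=128,129,130,131,132,134,136$, with abundances 1.91, 26.40, 4.07, 21.23, 26.91, 10.44 and 8.86%. Here $\nu=131.3/149.9=0.876$.

**Sodium.** For a fixed $\mathbf u$, the laboratory speeds at any two dates differ by at most $2v_e$. If $v(t)>w$, then

$$w-2v_e<v(t')\le(1+2v_e/w)\,v(t).$$

Integrating over $\mathbf u$ gives, for all $t$ and $t'$,

$$\eta_t(w)\le(1+2v_e/w)\,\eta_{t'}(w-2v_e).\tag{10}$$

The low-threshold paired sample of PandaX-4T contains 3 events in 1.20 t·yr, and its efficiency reaches 1% at 1.1 keV [22]. We adopt 1% as a floor from there to 2.5 keV. Then $[\alpha,\beta]=[279,596]$ and $e=0.01\times0.8$.

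Averaging Eq. (10) over this exposure gives condition 1 with $\Delta=2v_e$ and $b=1.51$. The corresponding rate is $r_P=N_P/(4.38\times10^5\ \text{kg·day})$, where $N_P$ is the expected signal count.

The choice $k=q$ satisfies condition 2 for $q\ge10.4$. For $q^2\le\beta$ we have $G_{\rm Na}/(q^2-\alpha)\le0.09\,\hat x<0.4$. Beyond that point, $870/317\le2.75$. Thus $\gamma=2.75$ and

$$K_{{\rm Na},P}=455 .\tag{11}$$

**Iodine.** A shift of $2v_e$ would push the slowest relevant particles below the LZ threshold. The length of the LZ run permits a smaller shift. It comprises 220 live days with 5.5 t, within the 372 days from 27 March 2023 to 1 April 2024 [3].

For a fixed $\mathbf u$, the inequality $\hat{\mathbf u}\cdot\mathbf v_e(t')>v_e/2$ holds during one third of each year, hence for at most 129 of those 372 days. For at least 90 live days, therefore,

$$v(t')\ge|\mathbf u|-\tfrac12v_e\ge v(t)-\tfrac32v_e\qquad\text{for every }t.$$

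These days depend on $\mathbf u$, but the lower bound on their number does not. The argument leading to Eq. (10) then gives

$$\eta_t(w)\le\frac{1+2v_e/w}{90\ {\rm d}}\int_{\rm live}\eta_{t'}\!\left(w-\tfrac32v_e\right)dt' .\tag{12}$$

This is condition 1 with $\Delta=\frac32v_e$, $b=1.65$ and $r_L=N_L/(5.5\ {\rm t}\times90\ {\rm d})$. Here $N_L$ is the expected signal count below the median of the nuclear-recoil band.

The LZ efficiency exceeds 50% from 5.4 keV through the range we use, which ends at 15.1 keV [3]. We adopt 0.4 for the acceptance below the median, nominally one half. Then $[\alpha,\beta]=[1369,3600]$ and $e=0.5\times0.4\times0.4=0.08$. LZ finds no excess, and this region is sparsely populated. We adopt a generous cap of 20 observed events in place of an exact count.

The map $k=q-35.5$ satisfies condition 2 and has $k_0\equiv k(q_0)\ge37.0$. For $k^2\le\beta$,

$$\frac{G_{\rm I}}{k^2-\alpha}\le\frac{0.09\,\Lambda_c}{\kappa_{\rm I}}\,\frac{q+q_0}{k+k_0}\le6.8\times10^{-5}\,\Lambda_c .$$

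For larger $k$ we need $\gamma=0.41\Lambda_c/2231\le1.84\times10^{-4}\Lambda_c$, which covers both ranges. Hence

$$K^s_{{\rm I},L}=6.0,\qquad K^a_{{\rm I},L}=8.4 .\tag{13}$$

## V. Results and conclusions

### A. Combining the fluorine and xenon measurements

It remains to show that, for all couplings, each contribution to $R$ has a small enough ratio $C_T/C_X$ in at least one experiment.

**Scalar channel, iodine.** The retained xenon isotopes have total abundance 0.998. Their neutron number has mean 77.40 and variance 4.54, so

$$C^s_{\rm Xe}=0.998\left(|54f_p+77.4f_n|^2+4.54\,|f_n|^2\right).$$

Since $53f_p+74f_n=\frac{53}{54}\left[(54f_p+77.4f_n)-2.004f_n\right]$, the Cauchy–Schwarz inequality gives

$$\frac{C^s_{\rm I}}{C^s_{\rm Xe}}\le\frac{(53/54)^2}{0.998}\left(1+\frac{2.004^2}{4.54}\right)\le1.82 .\tag{14}$$

**Scalar channel, sodium.** Let $y=9f_p+10f_n$ be the fluorine amplitude. The sodium amplitude is $1.2y+0.2f_p$. If $|f_p|\le|y|$, then $C^s_{\rm Na}\le1.96\,C^s_{\rm F}$.

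Otherwise $C^s_{\rm Na}\le1.96|f_p|^2$, while every xenon isotope obeys

$$|54f_p+Nf_n|=|0.1Ny-(0.9N-54)f_p|\ge(0.8N-54)\,|f_p| .$$

By convexity, $C^s_{\rm Xe}\ge0.998\times7.92^2|f_p|^2$. Thus $C^s_{\rm Na}\le0.032\,C^s_{\rm Xe}$.

**Axial channel.** Put $s=|a_n/a_p|$ and apply the triangle inequality to the spin table.

- For $s\le2$, in units of $|a_p|^2$, we have $C_{\rm F}\ge3(0.474)^2$, $C_{\rm Na}\le\frac53(0.272)^2$ and $C_{\rm I}\le\frac75(0.404)^2$.
- For $s\le10$, in the same units, $C_{\rm F}\ge3(0.458)^2$ and $C_{\rm Na}\le\frac53(0.464)^2$.
- For $s>2$, in units of $|a_n|^2$, we have $C_{\rm Xe}\ge0.108$ and $C_{\rm I}\le\frac75(0.202)^2$.
- For $s>10$, in the same units, $C_{\rm Na}\le\frac53(0.0464)^2$.

Inserting these ratios into Eq. (8) gives the following upper bounds, where $r_F$ is the PICO-60 rate at time $t$.

| Case | Sodium | Iodine |
|---|---|---|
| scalar, $\lvert f_p\rvert\le\lvert y\rvert$ | $0.274\times1.96\;r_F^s$ | $6.0\times1.82\;r_L^s$ |
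| scalar, $\lvert f_p\rvert>\lvert y\rvert$ | $455\times0.032\;r_P^s$ | $6.0\times1.82\;r_L^s$ |
| axial, $s\le2$ | $0.274\times0.19\;r_F^a$ | $1.42\times0.34\;r_F^a$ |
| axial, $2<s\le10$ | $0.274\times0.58\;r_F^a$ | $8.4\times0.53\;r_L^a$ |
| axial, $s>10$ | $455\times0.034\;r_P^a$ | $8.4\times0.53\;r_L^a$ |

Every row sums to at most $0.54\,r_F^c+16\,r_P^c+11\,r_L^c$. The two channels add in each detector. Including Eq. (5), we obtain our main result: **under assumptions a)–d) and the stated detector responses, for every mass, all couplings and every velocity distribution,**

$$\boxed{R(t)\le0.54\,r_F(t)+16\,r_P+11\,r_L+6.5\times10^{-4}\ \text{cpd/kg}.}\tag{15}$$

The coefficients do not depend on the particle, and Eq. (5) uses only the total rate at 2–3 keV. Equation (15) therefore also holds for any mixture of species.

Averaging over the PICO-60 live time, with $N_F$ its expected signal count, gives

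$$\overline R\le\left(3.9\,N_F+0.37\,N_P+0.23\,N_L+6.5\right)\times10^{-4}\ \text{cpd/kg}.\tag{16}$$

This step assumes nothing about the time profile of the signal. We now insert Poisson upper limits without background subtraction, and then use Eq. (4).

| C.L. of each count | $N_F,\ N_P$ | $N_L$ | $\overline R$ (cpd/kg) | $S_m$ (cpd/kg/keV) |
|---|---|---|---|---|
| 90% | 6.68 | 27.1 | $4.2\times10^{-3}$ | $\mathbf{1.3\times10^{-3}}$ |
| 99.7% | 11.65 | 35.8 | $6.5\times10^{-3}$ | $\mathbf{2.0\times10^{-3}}$ |

The second row uses the confidence level of Ref. [1], and its three count limits hold jointly at 99.1% C.L. or better. The measured amplitude (3) lies about five standard deviations above even this limit.

Equivalently, with the xenon counts at their 99.7% limits, the central DAMA value requires at least 55 expected events in PICO-60. An amplitude three standard deviations lower still requires 29. Three were observed.

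### B. Dependence on the inputs

For the scalar coupling $f_p=f_n$, neither PICO-60 nor the cosine shape at 4–6 keV is needed. In that case $C_{\rm Na}/C_{\rm Xe}\le0.031$ and $C_{\rm I}/C_{\rm Xe}\le0.94$. With the 90% limits, Eqs. (5), (11) and (13) give $R(t)\le1.25\times10^{-3}$ cpd/kg on every date. A function between 0 and $R_{\max}$ has first harmonic at most $2R_{\max}/\pi$, so $S_m\le4\times10^{-4}$ cpd/kg/keV.

Three inputs were adopted as conservative values and are not published numbers: the extension of the PandaX-4T floor to 2.5 keV, the LZ acceptance of 0.4, and the cap of 20 LZ events. They affect only the xenon terms. The same is true of halo stationarity, which neglects solar gravitational focusing, and of Eq. (14), which relies on a common proton and neutron form factor. If both xenon terms were five times larger, the 90% limit would be $2.3\times10^{-3}$ cpd/kg/keV.

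The fluorine threshold is the most delicate input, because it nearly coincides with $x=2$ for iodine. A threshold 10% higher would move the soft cut to $x=2.2$. That would raise $R_{\rm soft}$ to about $2.3\times10^{-3}$ cpd/kg, and the 90% limit to about $1.8\times10^{-3}$ cpd/kg/keV.

### C. Conclusions

Our findings are the following.

- Within assumptions a)–d), elastic neutralino scattering supplies less than one fifth of the DAMA amplitude at 4–6 keV, using 90% C.L. count limits.
- The hadronic uncertainties emphasized in Ref. [1] cannot change this, since they only alter the four couplings. Neither can the local density, the relic abundance or any stationary population of slow particles.
- The limit extends to light mediators and to mixtures of species. It needs no annihilation signal and no model of cosmic-ray propagation.

Equation (15) is a worst-case bound, and for a specified halo and coupling the usual limits are often much stronger. It does not cover: i) inelastic scattering; ii) interactions that grow with momentum or velocity; iii) scintillation outside assumption d), such as channeling or the Migdal effect. The first two have been studied for prescribed halos [4,6], and extending the uniform bound to them is left open.
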